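\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\OP}{\operatorname}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\sK}{{}^*\mathcal K}
\newcommand{\wG}{\widetilde G}
\newcommand{\hE}{\widehat E}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{examples}[subsection]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{The bq-dichotomy for nonuniform lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate biinvariant word metrics on lattices in semisimple Lie groups.
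For every irreducible nonuniform lattice of higher rank we find an integer
$e\geq 1$ such that the set of all $e$-th powers is bounded. It follows that
the bq-dichotomy of Brandenbursky, Gal, K\k{e}dra and Marcinkowski holds for
all irreducible nonuniform lattices, with no restriction on the type or on the
rank. The proof analyses a congruence kernel over an ultrapower of the integers.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper is about the growth of conjugation invariant norms on cyclic
subgroups of lattices. We begin with the definitions. Let $\Gamma$ be a group
with a finite symmetric generating set $S$. For $g\in\Gamma$ put
$$
\|g\|:=\min\{j\geq 0\,|\,g\text{ is a product of $j$ conjugates of elements of }S\}.
$$
This norm defines the {\em biinvariant word metric} on $\Gamma$, and the word
{\em bounded} will always refer to it. A homomorphism from $\Gamma$ to a group
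with a conjugation invariant norm is Lipschitz, so boundedness does not depend
on $S$. We will often use the inequality $\|[s,x]\|\leq 2\|s\|$.

A {\em homogeneous quasimorphism} is a function $\psi\colon\Gamma\to\B R$ which
is additive up to a bounded error and is a homomorphism on each cyclic subgroup.
It {\em detects} $g$ if $\psi(g)\neq 0$. In this case $\|g^j\|$ grows linearly.

\begin{definition}[\cite{BGKM}]
The group $\Gamma$ satisfies the {\bf bq-dichotomy} if each of its elements
either generates a bounded subgroup or is detected by a homogeneous
quasimorphism.
\end{definition}

Brandenbursky, Gal, K\k{e}dra and Marcinkowski \cite{BGKM} established the
dichotomy for a list of groups which includes mapping class groups, braid
groups, right angled Artin groups and nilpotent groups. The only higher rank
lattices on their list are certain lattices in Chevalley groups, and they point
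out that the biinvariant geometry of general higher rank lattices is an open
problem.

\subsection*{Cyclic subgroups of lattices}
In what follows a {\em semisimple Lie group} is real and connected, has finite
center and has no compact factors.

\begin{theorem}\label{T:bq}
Every irreducible nonuniform lattice in a semisimple Lie group satisfies the
bq-dichotomy. More generally, a lattice satisfies the bq-dichotomy provided
that all its irreducible factors of real rank at least two are nonuniform.
\end{theorem}

Irreducible lattices of higher rank have no nonzero homogeneous quasimorphisms
\cite{BM}. For them the dichotomy thus means that all cyclic subgroups are
bounded. Our main result gives a bound which, after passing to a fixed power,
does not even depend on the subgroup.

\begin{theorem}\label{T:powers}
Let $\Gamma$ be an irreducible nonuniform lattice in a semisimple Lie group of
real rank at least two. There are positive integers $e$ and $D$ such that
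$$
\|g^e\|\leq D\qquad\text{for all }g\in\Gamma.
$$
Consequently, $\|g^j\|\leq D+e\|g\|$ for all $g\in\Gamma$ and $j\in\B Z$.
\end{theorem}

\begin{examples}
Theorem \ref{T:powers} applies to the following groups and to their subgroups
of finite index:
\begin{enumerate}
\item
$\OP{SL}(r,\Lambda)$, where $r\geq 2$ and $\Lambda$ is an order in a central
division algebra of degree at least three over a number field;
\item
the lattices of $\B Q$-rank one in $\OP{SL}(3,\B R)$ and $\OP{SL}(3,\B C)$,
for instance the special unitary group over $\B Z[\sqrt2]$ of the form
$x\bar z+y\bar y+z\bar x$, where the bar is the Galois conjugation;
\item
the nonuniform lattices in exceptional Lie groups of higher rank.
\end{enumerate}
\end{examples}

\subsection*{Earlier results}
The known examples of bounded lattices come mostly from bounded generation
\cite{CK,Tavgen}. They include $\OP{SL}(r,\B Z)$ for $r\geq 3$ \cite{BIP},
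arithmetic Chevalley groups of rank at least two and their subgroups of finite
index \cite{GK,GKT}. Assuming the generalized Riemann hypothesis, Avni and Meiri
\cite{AM} proved boundedness for many anisotropic groups of orthogonal type.
These results give more than boundedness of cyclic subgroups, but each concerns
particular types of groups. We know of no earlier proof of the dichotomy for
all nonuniform lattices. For recent progress on another part of the list in
\cite{BGKM}, namely Coxeter groups, see \cite{FLM}.

\subsection*{The congruence kernel}
The unipotent elements of a lattice as in Theorem \ref{T:powers} form a bounded
set (Lemma \ref{L:unipotent}). Products of boundedly many unipotents become a
subgroup in an ultrapower of $\Gamma$, and finding this subgroup is a
congruence subgroup problem over a nonstandard ring of integers. We prove that
the corresponding kernel is central (Section \ref{S:central}) and that the part
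of it which matters to us is a torsion group (Section \ref{S:torsion}).

The passage to nonstandard rings is due to Carter, Keller and Paige
\cite{Morris}, and a nonstandard metaplectic kernel was introduced by Avni and
Meiri \cite{AM}. Centrality of the ordinary congruence kernel for our groups is
a theorem of Raghunathan \cite{Rag}. Our proof of centrality, by commutation of
local subgroups, adapts ideas of Serre \cite{Serre}, Prasad and Rapinchuk
\cite{PR2} and Venkataramana \cite{Ven}. Section \ref{S:torsion} draws on the
use of maximal tori in \cite{PR1}, of pairs of primes in \cite{BMS}, and of
large powers of an integral matrix in \cite{CK}.

\begin{remark}
We do not prove that $\Gamma$ itself is bounded. By Theorem \ref{T:powers} it is
bounded whenever it is a product of finitely many cyclic subgroups. By the same
theorem and the normal subgroup theorem \cite{Margulis}, it is also bounded
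whenever the word $x^e$ has finite width in it. Our method needs unipotent
elements and says nothing about uniform lattices of higher rank.
\end{remark}

\section{Arithmetic groups}\label{S:arithmetic}

Until the end of Section \ref{S:torsion}, $G\subset\OP{SL}_n$ is a simply
connected, almost $\B Q$-simple, $\B Q$-isotropic algebraic group of real rank
at least two, and $\Gamma\subset G(\B Z)$ is a subgroup of finite index. Thus
$G=\OP{Res}_{K/\B Q}H$, where $H$ is absolutely almost simple and isotropic
over a number field $K$. We refer to \cite{PlR} for reduction theory, strong
approximation and other standard facts.

\subsection{Parabolic subgroups}\label{SS:parabolic}
We call a field $F\supset\B Q$ {\em regular} if $\B Q$ is algebraically closed
in $F$. Then $K\otimes F$ is a field and $G(F)=H(K\otimes F)$.

Let $MU$ be a maximal proper parabolic $\B Q$-subgroup, with Levi factor $M$,
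and let $MU^-$ be the opposite one. They are defined by a simple relative root
$\alpha$. The coefficient of $\alpha$ gives a grading $\fg=\bigoplus\fg_i$ of
the Lie algebra. There is a central $\B Q$-cocharacter $\lambda$ of $M$ such
that $\lambda(s)$ acts on $\fg_i$ as $s^{ci}$, for some $c>0$.

The spaces $\fg_1$ and $\fg_{-1}$ generate the Lie algebras of $U$ and $U^-$,
and we identify them with the abelianizations of these groups. They are dual
to each other and together they generate $\fg$, so $M$ acts on $\fg_1$ with
finite kernel. Over $\overline{\B Q}$ the module $\fg_1$ is a sum of pairwise
nonisomorphic irreducible $M$-modules, one for each absolute simple root
restricting to $\alpha$ \cite{ABS}. The Galois group permutes them
transitively. Hence $\fg_1$ and $\fg_{-1}$ are irreducible over every regular
field.

The common kernel of the $\B Q$-characters of $M$ has real rank
$\OP{rank}_{\B R}G-1>0$. It follows from the theorem of Borel and
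Harish-Chandra that $M\cap\Gamma$ is infinite. This is the only way in which
the assumption on the real rank is used.

We fix one such pair of parabolic subgroups. For a field $F\supset \B Q$ let
$G(F)^+$ be the subgroup generated by $U(F)$ and $U^-(F)$. By
\cite[6.2]{BT} this agrees with the usual definition. We will use the following
known results. Homology is taken with integer coefficients.

\begin{theorem}\label{T:known}
Let $F$ be a field of characteristic zero.
\begin{enumerate}
\item
{\rm(Tits \cite{Tits})} If $F$ is regular then $G(F)^+$ is perfect and its
proper normal subgroups are central in $G$.
\item
{\rm(Chevalley, Steinberg; see \cite{Gille})} If $G$ is quasisplit over $F$
then $G(F)=G(F)^+$, and this group is perfect.
\item
{\rm(Gille \cite[Th\'eor\`eme 7.2]{Gille})} If $F$ is regular then $G(F)^+$
consists of the points which are $R$-equivalent to $1$.
\item
{\rm(Steinberg \cite{Steinberg}, Moore \cite{Moore}, Deodhar
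\cite[\S 2]{Deodhar})} Let $H'$ be a simply connected, absolutely almost
simple, quasisplit $F$-group. The subgroup $\OP{SL}_2$ attached to a longest
relative root induces a surjection $H_2(\OP{SL}_2(F))\to H_2(H'(F))$.
\item
{\rm(Suslin \cite[\S 6]{Suslin})} The quotient of $H_2(\OP{SL}_2(F))$ by the
image of the second homology of the diagonal subgroup is isomorphic to
$I^2(F)$, the square of the fundamental ideal of the Witt ring.
\end{enumerate}
\end{theorem}

Fix an integer $d$ such that every maximal torus of $G$, over any field, splits
over an extension of degree at most $d$. Put $m:=d!$. A {\em toral cycle} of
$G(F)$ is a cycle $[s|t]-[t|s]$ in the bar complex, where $s$ and $t$ lie in a
common maximal $F$-torus.

\begin{corollary}\label{C:known}\hfill
\begin{enumerate}
\item
If $F$ is regular and $g\in G(F)$ is semisimple then $g^m\in G(F)^+$.
\item
If $G$ is quasisplit over $F$ and $-1$ is a sum of squares in $F$ then every
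class in $H_2(G(F))$ has a positive multiple represented by a sum of toral
cycles.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $T\ni g$ be a maximal $F$-torus and let $L$ be its splitting field.
Then $g^{[L:F]}$ is the image of an $F$-point under the norm
$\OP{Res}_{L/F}T_L\to T$. The source is an open subset of an affine space, so
$g^{[L:F]}$ is $R$-equivalent to $1$.

(2) The group $G(F)$ is a product of perfect groups $H(F_i)$, where $F_i/F$ are
finite extensions. Its second homology is the direct sum of theirs. The Witt
ring of each $F_i$ is a torsion group, so parts (4) and (5) of the theorem give
the claim.
\end{proof}

\subsection{Unipotent elements}

\begin{lemma}\label{L:unipotent}
The set of all unipotent elements of\/ $\Gamma$ is bounded.
\end{lemma}

\begin{proof}
We first show that $\Lambda:=U\cap\Gamma$ is bounded in $\Gamma$. Let $M'$ be
the identity component of the Zariski closure of $M\cap\Gamma$. It is
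nontrivial. It is normal in $M$ because the Zariski dense subgroup $M(\B Q)$
commensurates $M\cap\Gamma$. The span of the spaces $(\theta-1)\fg_1$,
$\theta\in M'$, is therefore a nonzero submodule defined over $\B Q$, and so it
equals $\fg_1$. Hence $\fg_1=\sum_{i=1}^j(\theta_i-1)\fg_1$ for some
$\theta_i\in M\cap\Gamma$. The products
$$
[\theta_1,x_1]\cdots[\theta_j,x_j],\qquad x_i\in\Lambda,
$$
form a bounded set which maps onto a finite index subgroup of
$\Lambda/[\Lambda,\Lambda]$. The commutator subgroup of a finitely generated
nilpotent group is bounded in that group \cite[Section 5]{BGKM}. Thus $\Lambda$
is bounded.

This argument applies to every maximal parabolic $\B Q$-subgroup. The unipotent
radical $U_0$ of a minimal one is the product of the unipotent radicals $U_i$
of the maximal ones containing it. The groups $U_i\cap\Gamma$ are normal in
$U_0\cap\Gamma$ and their product has finite index, so $U_0\cap\Gamma$ is
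bounded. Finally, every unipotent element of $\Gamma$ lies in some such $U_0$,
and there are finitely many $\Gamma$-conjugacy classes of minimal parabolic
$\B Q$-subgroups.
\end{proof}

We fix an integer $q_0>1$ such that $\Gamma$ contains all unipotent elements of
$G(\B Z)$ congruent to $1$ modulo $q_0$. It exists because for sufficiently
divisible $q_0$ the binomial series shows that such an element is a $j$-th
power in $G(\B Z)$, where $j=[G(\B Z):\Gamma]!$.

\begin{lemma}\label{L:product}
There are an integer $j$, a finite set of primes $\Sigma_0$ containing the
prime divisors of $q_0$, and an open subgroup
$\cK=\prod_p\cK_p\subset G(\widehat{\B Z})$ with $\cK_p=G(\B Z_p)$ for
$p\notin\Sigma_0$, such that the multiplication map
$\mu\colon(U\times U^-)^j\to G$ has the following properties.
\begin{enumerate}
\item It is a submersion at some rational point of $\mu^{-1}(1)$.
\item Every element of $\cK$ is the image of a $\widehat{\B Z}$-point whose
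coordinates are congruent to $1$ modulo $q_0$.
\item If $p\notin\Sigma_0$ then $G$ is quasisplit over $\B Q_p$ and $\mu$ is
surjective on $\B Q_p$-points.
\end{enumerate}
\end{lemma}

\begin{proof}
Each property persists when $j$ is increased. For large $j$ the map $\mu$ is
dominant. It is then a submersion at some integral point congruent to $1$
modulo $q_0$, since these points are Zariski dense. Appending the inverse word
we get such a point in $\mu^{-1}(1)$. This proves (1). The implicit function
theorem at this point provides a group $\cK_p$ as in (2) for each $p$. For
almost all $p$, Hensel's lemma shows that we obtain at least the kernel of
$G(\B Z_p)\to G(\B F_p)$.

For almost all $p$ the group $G$ is quasisplit over both $\B Q_p$ and $\B F_p$.
Hence it is quasisplit over every ultraproduct of these fields which has
characteristic zero. Theorem \ref{T:known}(2), applied to such ultraproducts,
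implies that a single $j$ makes $\mu$ surjective on $\B Q_p$-points and on
$\B F_p$-points for almost all $p$. This gives (3). After lifting the
$\B F_p$-points of $U$ and $U^-$ and doubling $j$, it also allows us to take
$\cK_p=G(\B Z_p)$ for almost all $p$.
\end{proof}

\subsection{Choosing primes}
For a prime $\ell$ let $c(\ell)\geq1$ be the least integer such that
$(\B Z/\ell^{c(\ell)})^\times$ contains at least three $(m\cdot n!)$-th powers.
Then $c(\ell)=1$ for large $\ell$, so the product
$e_0:=\prod_\ell\ell^{c(\ell)-1}$ is finite. We call a prime $p$ {\em $N$-good}
if $p\nmid N$ and $\gcd(p^{n!}-1,N)$ divides $e_0$.

The exponent of $\OP{GL}_n(\B Z/p^i)$ divides the product of $p^{n!}-1$ and a
power of~$p$. Therefore, if all prime factors of $r$ are $N$-good, then
\begin{equation}\label{Eq:good}
\gcd(\OP{ord}(g),N)\mid e_0\qquad\text{for all }g\in\OP{GL}_n(\B Z/r).
\end{equation}

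\begin{lemma}\label{L:primes}
Let $L$ be a number field of degree at most $d$ and let $N\geq 1$. Every class
in a narrow ray class group of $L$ is represented by a product of two prime
ideals lying over $N$-good primes.
\end{lemma}

\begin{proof}
We may enlarge the modulus so that it is divisible by
$Q:=\prod_{\ell\mid N}\ell^{c(\ell)}$. The absolute norm of a class is then well
defined in $(\B Z/Q)^\times$. Let $h$ be the norm of the given class. Choose an
integer $w>0$, prime to the modulus, such that for every $\ell\mid N$ the number
$w^{m\cdot n!}$ is congruent neither to $1$ nor to $h^{n!}$ modulo
$\ell^{c(\ell)}$.

Every ray class contains a prime ideal of degree one. Take such an ideal
$\mathfrak p_1$ in the class of $(w)^{m/[L:\B Q]}$, and another one
$\mathfrak p_2$ such that $\mathfrak p_1\mathfrak p_2$ is in the given class.
Their norms are primes $p_1\equiv w^m$ and $p_2\equiv hw^{-m}$ modulo $Q$. Thus
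$\ell^{c(\ell)}\nmid p_i^{n!}-1$ for all $\ell\mid N$, as required.
\end{proof}

\section{A central extension}\label{S:central}

\subsection{The ultrapower}
Fix a nonprincipal ultrafilter on $\B N$ and write ${}^*X$ for the ultrapower of
$X$. Let
$$
\cO:={}^*\B Z,\qquad k:={}^*\B Q,\qquad A:={}^*\B A_f,\qquad G^+:=G(k)^+,
$$
where $\B A_f$ is the ring of finite adeles of $\B Q$. The field $k$ is regular.

An {\em internal} object is an ultraproduct of ordinary ones, and a
{\em hyperfinite} set is an ultraproduct of finite sets. Approximation theorems
and Lemmas \ref{L:product} and \ref{L:primes} are applied to internal objects
coordinatewise. Powers $g^N$ with $g\in G(k)$ and $N\in\cO$ are defined in the
same way. In contrast, generation of subgroups, homology and torsion always have
their ordinary meaning, which involves only finite products.

For an internal set of primes $\Sigma$ let $A_\Sigma$ be the corresponding
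direct factor of $A$, and let $\Sigma^c$ be the complement of $\Sigma$. We have
$G(A)=G(A_\Sigma)\times G(A_{\Sigma^c})$, and we write
$x=x_\Sigma x_{\Sigma^c}$ accordingly.

Let $q$ range over the positive elements of $\cO$, directed by divisibility. The
subgroups $q\,{}^*\widehat{\B Z}$ define a ring topology on $A$ in which $k$ is
dense. Each $x\in G(A)$ is the limit of its components $x_\Sigma$ with $\Sigma$
hyperfinite.

Let $E(q)$ be the subgroup generated by all unipotent elements of $G(\cO)$ which
are congruent to $1$ modulo $q$. If $b$ is a common denominator of the entries
of $g$ and $g^{-1}$ then
\begin{equation}\label{Eq:conj}
gE(b^2q)g^{-1}\subset E(q).
\end{equation}
So the groups $E(q)$ form a basis at $1$ of a Hausdorff group topology on
$G(k)$. Let $\widehat G$ be the completion for the two-sided uniformity
\cite{RD}. The closures $\hE(q)$ are open subgroups of $\widehat G$, and
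$\hE(q)\cap G(k)=E(q)$.

Let $V\subset G$ be a unipotent $\B Q$-subgroup. Our topology on $V(k)$ is the
one induced from $V(A)$, and $V(k)$ is dense in $V(A)$. The inclusion of $V(k)$
therefore extends to a continuous homomorphism
$$
V(A)\to\widehat G,\qquad x\mapsto\tilde x.
$$
By continuity, these homomorphisms are compatible with inclusions of unipotent
subgroups and send integral points congruent to $1$ modulo $q$ into $\hE(q)$.
For $U$ and $U^-$ they commute with conjugation by $M(k)$.

Let $\wG_\Sigma\subset\widehat G$ be the subgroup generated by the images of
$U(A_\Sigma)$ and $U^-(A_\Sigma)$. We write $\wG$ if $\Sigma$ is the set of all
primes. The group $G^+$ is a dense subgroup of $\wG$. The continuous inclusion
$G(k)\to G(A)$ extends to the completions and restricts to a continuous
homomorphism
$$
\pi\colon\wG\to G(A),\qquad\pi(\tilde x)=x.
$$
Let $C$ be its kernel. The aim of this section is to prove the next two
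statements.

\begin{proposition}\label{P:commute}
If\/ $\Sigma$ and $\Sigma'$ are disjoint internal sets of primes then
$\wG_\Sigma$ and $\wG_{\Sigma'}$ commute. In particular,
$\wG=\wG_\Sigma\wG_{\Sigma^c}$ and both factors are normal.
\end{proposition}

\begin{proposition}\label{P:central}
The kernel $C$ is central in $\wG$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:commute}]
By continuity we may assume that $\Sigma$ and $\Sigma'$ are hyperfinite and
nonempty. For $x\in U(k)$ and $y\in U^-(k)$ write $x\perp y$ if
$\widetilde{x_\Sigma}$ commutes with $\widetilde{y_{\Sigma'}}$. By density and
the symmetry between $\Sigma$ and $\Sigma'$, it is enough to show that
$x\perp y$ for all $x$ and $y$.

{\em Step 1: it suffices to find one pair $x_0\perp y_0$ with nonzero images in
$\fg_1$ and $\fg_{-1}$.}

Let $M_0$ be the group of those $g\in M(k)$ for which $(g,1)$ is in the closure
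of the diagonal $M(k)\subset M(A_\Sigma)\times M(A_{\Sigma'})$. By weak
approximation for affine spaces $M_0$ contains $\lambda(k^\times)$. Since $M$ is
unirational, the same argument shows that $M_0$ is Zariski dense.

For a fixed $y$ the set $y^\perp:=\{x\,|\,x\perp y\}$ is a subgroup of $U(k)$.
Conjugating a commutation relation by elements of $M(k)$ and passing to the
limit, we see that $M_0$ normalizes $y^\perp$. The image of $y^\perp$ in
$\fg_1(k)$ is thus stable under multiplication by $c$-th powers. These generate
$k$ additively, so the image is a linear subspace, and hence an $M$-submodule.
If it is nonzero, it is all of $\fg_1(k)$. In that case $y^\perp=U(k)$, because
$U(k)$ is nilpotent with abelianization $\fg_1(k)$.

It follows that $x\perp y_0$ for all $x$. The same argument in the second
variable gives $x\perp y$ for all $x$ and $y$.

{\em Step 2: the $\B Q$-rank is at least two.}

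Let $\alpha'$ be a simple relative root adjacent to $\alpha$. Let $x_0$ and
$y_0$ be the exponentials of nonzero rational root vectors for $\alpha$ and
$-\alpha-\alpha'$. These roots are linearly independent, so $x_0$ and $y_0$ lie
in a common unipotent $\B Q$-subgroup $V$. The elements $(x_0)_\Sigma$ and
$(y_0)_{\Sigma'}$ commute in $V(A)$, which gives $x_0\perp y_0$.

{\em Step 3: the $\B Q$-rank is one.}

Choose $\theta\in M\cap\Gamma$ of infinite order, and a vector
$X\in\fg_1(\B Q)$ fixed by no nontrivial power of $\theta$. By the graded
Jacobson--Morozov theorem, $X$ is part of a rational $\mathfrak{sl}_2$-triple
whose other nilpotent member $Y$ lies in $\fg_{-1}$. Put $x(t):=\exp tX$ and
$y(t):=\exp tY$, and let $h(t)$ be the diagonal torus of the resulting
homomorphism $\OP{SL}_2\to G$. It is a split torus in $M$, so it is central in
$M$ by the assumption on the $\B Q$-rank. If $r=1+ab\neq0$ then
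$$
x(a)y(b)=y(b/r)\,h(r)\,x(a/r).
$$
Writing ${}^\tau g=\tau g\tau^{-1}$, we obtain for every $\tau\in M(k)$ that
\begin{equation}\label{Eq:sl2}
{}^\tau x(a)\;{}^\tau y(b)=f\,x(a)\,y(b)\,f',
\end{equation}
where
$$
f:={}^\tau y(b/r)\,y(b/r)^{-1}\in U^-(k),\qquad
f':=x(a/r)^{-1}\,{}^\tau x(a/r)\in U(k).
$$
Define
\begin{gather*}
N_0:=\prod_{p\in\Sigma\cup\Sigma'}|\OP{GL}_n(\B F_p)|,\qquad
z:=\theta^{e_0N_0},\\
x_0:=x(1)^{-1}\,{}^zx(1),\qquad y_0:=y(1).
\end{gather*}
The images of $x_0$ and $y_0$ are $zX-X$ and $Y$, and both are nonzero. We will
choose $a$, $b$ and $\tau$ for each $q$ and pass to the limit in
\eqref{Eq:sl2}.

Let $q_\Sigma$ be the largest divisor of $q$ with all prime factors in $\Sigma$.
Let $o$ and $o'$ be the orders of $\theta$ modulo $q_\Sigma$ and $q_{\Sigma'}$.
They divide $N_0q_\Sigma$ and $N_0q_{\Sigma'}$ respectively, so
$\gcd(o,o')\mid N_0$.

Choose positive $a_0,b\in\cO$ congruent modulo $q$ to the unit elements of
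$A_\Sigma$ and $A_{\Sigma'}$ respectively. Then $q\mid a_0b$, so $1+a_0b$ is
prime to $qb$. Lemma \ref{L:primes} for $L=\B Q$ gives a product $r$ of two
$o$-good primes with $r\equiv1+a_0b$ modulo $qb$. That is, $r=1+ab$ with
$a\equiv a_0$ modulo $q$. By \eqref{Eq:good} the order $o''$ of $\theta$ modulo
$r^{2n}$ satisfies $\gcd(o,o'')\mid e_0$. Hence there is $N\in\cO$ which is
divisible by $o'$ and $o''$ and is congruent to $e_0N_0$ modulo $o$. The element
$\tau:=\theta^N\in M(\cO)$ satisfies
$$
\tau\equiv z\pmod{q_\Sigma},\qquad\tau\equiv1\pmod{q_{\Sigma'}r^{2n}}.
$$
We claim that, as $q$ increases, we have in $U(A)$ and $U^-(A)$
\begin{align*}
x(a)&\to x(1)_\Sigma,& {}^\tau x(a)&\to({}^zx(1))_\Sigma,& f'&\to(x_0)_\Sigma,\\
y(b)&\to(y_0)_{\Sigma'},& {}^\tau y(b)&\to(y_0)_{\Sigma'},& f&\to1.
\end{align*}
At the primes dividing $q$ the required congruences follow from those for $a$,
$b$ and $\tau$, because $\tau$ is integral and $r\equiv1$ modulo $q$. At the
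other primes we only need integrality. The entries of $x(t)$ and $y(t)$ are
polynomials of degree less than $n$, and we may assume that $q$ is divisible by
the denominators of their coefficients. So the only case to check is that of
$f$ and $f'$ at the primes dividing $r$. There they are integral because
$\tau\equiv1$ modulo $r^{2n}$. This proves the claim.

The limit of \eqref{Eq:sl2} in $\widehat G$, multiplied on the left by the
inverse of the lift of $x(1)_\Sigma$, is the relation $x_0\perp y_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:central}]
Let $\Sigma$ be hyperfinite and nonempty, and let $J$ be the closure of
$\wG_{\Sigma^c}$ in $\wG$. It is normal and it centralizes $\wG_\Sigma$. The
element $t:=\lambda(2)^m$ lies in $G^+$ by Corollary \ref{C:known}(1). We first
show that it acts trivially on $CJ/J$.

Let $c\in C$ and let $g_i\in G^+$ be a net converging to $c$. Then $g_i\to1$ in
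$G(A)$. The big cell $U^-MU$ is a Zariski neighborhood of $1$, so eventually
$g_i=v_il_iu_i$ with $v_i\in U^-(k)$, $l_i\in M(k)$ and $u_i\in U(k)$. These
factors are regular functions on the big cell. Hence $(u_i)_\Sigma\to1$ and
$(v_i)_\Sigma\to1$. The lifts of the complementary components lie in $J$, so
$u_i$ and $v_i$ tend to $1$ in $\wG/J$. Since $t$ commutes with $l_i$,
$$
{}^tg_i=({}^tv_i\,v_i^{-1})\,g_i\,(u_i^{-1}\,{}^tu_i).
$$
In the limit we get ${}^tc=c$ in $\wG/J$.

The kernel of the action of $G^+$ on $CJ/J$ is therefore a noncentral normal
subgroup. By Theorem \ref{T:known}(1) it equals $G^+$, and by density
$[C,\wG]\subset J$. Thus $[C,\wG]$ centralizes $\wG_\Sigma$ for every hyperfinite
$\Sigma$. The union of these groups is dense, so $[C,\wG]$ is central. It
follows that for $c\in C$ the map $g\mapsto[c,g]$ is a continuous homomorphism
from $\wG$ to an abelian group. It is trivial on the dense perfect subgroup
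$G^+$, and hence everywhere.
\end{proof}

\section{Torsion in the kernel}\label{S:torsion}

Let $C_0:=C\cap\hE(q_0)$. In this section we prove the following result.

\begin{proposition}\label{P:torsion}
Every element of $C\cap\wG_{\Sigma_0^c}$ has finite order modulo $C_0$.
\end{proposition}

\subsection{Symbols}
Let $s,t\in\pi(\wG)$ be commuting elements. Since $C$ is central, the commutator
of their lifts does not depend on the lifts. We denote its class in $C/C_0$ by
$\{s,t\}$ and call it a {\em symbol}. Symbols are antisymmetric, multiplicative
in each variable and invariant under simultaneous conjugation by $\pi(\wG)$.

By Lemma \ref{L:product}(2), every element of $\sK$ has a lift in
$\wG\cap\hE(q_0)$. By Lemma \ref{L:product}(3),
$\pi(\wG_\Sigma)=G(A_\Sigma)$ for every hyperfinite $\Sigma\subset\Sigma_0^c$.

\begin{lemma}\label{L:symbols}
The symbol $\{s,t\}$ is trivial in each of the following cases:
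\begin{enumerate}
\item $s\in G(A_\Sigma)$ and $t\in G(A_{\Sigma^c})$ for an internal set $\Sigma$;
\item $s,t\in G^+$;
\item $s,t\in\sK$;
\item $s,t\in G(A_\Sigma)$ with $\Sigma$ hyperfinite, and $s$ lies in a
sufficiently small neighborhood of\/ $1$, depending on $\Sigma$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) follows from Proposition \ref{P:commute}. In case (2) the elements are
their own lifts, and in case (3) they have lifts in $\hE(q_0)$.

For (4), let $x$ be the point from Lemma \ref{L:product}(1). For
$y\in(U\times U^-)^j(A_\Sigma)$ let $\tilde\mu(y)$ be the product of the lifts
of its coordinates. The map $y\mapsto\tilde\mu(y)\tilde\mu(x_\Sigma)^{-1}$ is a
continuous lift of $\mu$ which sends $x_\Sigma$ to $1$. By the implicit function
theorem $\mu$ maps neighborhoods of $x_\Sigma$ onto neighborhoods of $1$. So if
$s$ is close to $1$, it has a lift close to $1$. The commutator of this lift
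with a fixed lift of $t$ then lies in the open subgroup $\hE(q_0)$.
\end{proof}

We call $\{s,t\}$ a {\em toral symbol} if $s,t\in G(A_\Sigma)$ for a hyperfinite
set $\Sigma\subset\Sigma_0^c$, and there is an internal family of maximal tori
$T_p$ over $\B Q_p$, $p\in\Sigma$, with $s_p,t_p\in T_p$.

\begin{lemma}\label{L:local}
Let $\Sigma\subset\Sigma_0^c$ be hyperfinite. Modulo $C_0$, every element of
$C\cap\wG_\Sigma$ has a positive power which is a product of toral symbols.
\end{lemma}

\begin{proof}
The element $t=\lambda(2)^m\in G^+\subset\wG_\Sigma\wG_{\Sigma^c}$ acts on
$\wG_\Sigma$ by an inner automorphism. The map $x\mapsto[t,x]$ is an
automorphism of each of the varieties $U$ and $U^-$, because $t$ has no fixed
vectors in their Lie algebras. So $\wG_\Sigma$ is perfect. As it is a central
extension of $G(A_\Sigma)$, the transgression
$$
H_2(G(A_\Sigma))\to C\cap\wG_\Sigma
$$
is onto. Up to sign, it sends a cycle $[s|s']-[s'|s]$ to the commutator of lifts
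of $s$ and $s'$.

We need a uniform version of Corollary \ref{C:known}(2). Let the {\em size} of a
chain be the sum of the absolute values of its coefficients. For every
$i\in\B N$ there is $i'\in\B N$ with the following property. If
$p\notin\Sigma_0$ is an ordinary prime and $z$ is a $2$-cycle of $G(\B Q_p)$ of
size at most $i$, then
\begin{equation}\label{Eq:chain}
lz=(\text{a sum of at most $i'$ toral cycles})+\partial w,
\end{equation}
where $1\leq l\leq i'$ and the size of $w$ is at most $i'$. Indeed, otherwise
take a counterexample for each $i'$. They define a cycle of $G(F)$, where $F$ is
an ultraproduct of fields $\B Q_p$ with $p\notin\Sigma_0$. The group $G$ is
quasisplit over $F$, and $-1$ is a sum of four squares in $F$. Corollary
\ref{C:known}(2) gives an identity of the form \eqref{Eq:chain} over $F$. It
holds in almost all coordinates, which is a contradiction.

Now let $z$ be a $2$-cycle of $G(A_\Sigma)$. Choose, internally, an identity
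\eqref{Eq:chain} for each of its components $z_p$. The {\em type} of such an
identity records $l$, the numbers and signs of the terms, and the way in which
the simplices cancel. Only finitely many types occur. They split $\Sigma$ into
finitely many internal subsets $\Sigma^{(1)},\dots,\Sigma^{(r)}$. Identities of
the same type combine to an identity in the bar complex of
$G(A_{\Sigma^{(j)}})$. Hence a multiple of the projection of $z$ to this group
is homologous to a sum of cycles which define toral symbols. The groups
$G(A_{\Sigma^{(j)}})$ are perfect, so $H_2(G(A_\Sigma))$ is the direct sum of
their second homology groups. The lemma follows.
\end{proof}

\subsection{Reciprocity}
Let $T\subset G$ be a maximal $k$-torus. It is an ultraproduct of maximal
$\B Q$-tori, and its splitting field $L$ is an ultraproduct of number fields of
degree at most $d$. The group $T(L\otimes A)$ is a product of $\dim T$ copies of
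the group of finite ideles of $L$. Consider the continuous homomorphism
$$
\nu\colon T(L\otimes A)\to T(A),\qquad\nu(x):=\OP{N}_{L/k}(x)^m.
$$
It acts separately at each prime, and its image contains all $m^2$-th powers.
By Corollary \ref{C:known}(1), $\nu(T(L))\subset T(k)\cap G^+$.

\begin{lemma}\label{L:reciprocity}
Every toral symbol has finite order.
\end{lemma}

\begin{proof}
Let $\{s,t\}$ be a toral symbol, with $\Sigma\neq\emptyset$ and $T_p$ as in the
definition. We are free to replace $s$ and $t$ by their $m^2$-th powers and to
conjugate them simultaneously by an element of $G(A_\Sigma)$.

{\em Step 1: reduction to the case $s\in\sK$.}

The conjugates of regular elements of the Lie algebra of $T_p$ form an open
subset of $\fg(\B Q_p)$. By weak approximation in $\fg$ there is a maximal
$k$-torus $T$ which is conjugate to $T_p$ for every $p\in\Sigma$. So we may
assume that $s,t\in\nu(T(L\otimes A_\Sigma))$.

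Using weak approximation in $L$ and Lemma \ref{L:symbols}(4), choose
$a\in\nu(T(L))$ such that
$$
\{a_\Sigma,t\}=\{s,t\},\qquad a_{\Sigma_0}\in\sK.
$$
Let $\Sigma_1$ be the hyperfinite set of primes $p\notin\Sigma\cup\Sigma_0$ with
$a_p\notin\cK_p$. In the same way choose $b\in\nu(T(L))$, close to $t$ at
$\Sigma$ and close to $1$ at $\Sigma_0\cup\Sigma_1$, such that
$$
\{a_\Sigma,b_\Sigma\}=\{s,t\},\qquad b_{\Sigma_0}\in\sK,\qquad
\{a_{\Sigma_1},b_{\Sigma_1}\}=1.
$$
Let $\Sigma_2$ be the set of primes $p\notin\Sigma\cup\Sigma_0\cup\Sigma_1$ with
$b_p\notin\cK_p$. Parts (1)--(3) of Lemma \ref{L:symbols} give
$$
1=\{a,b\}=\{s,t\}\,\{a_{\Sigma_2},b_{\Sigma_2}\}.
$$
The last factor is a toral symbol with $a_{\Sigma_2}\in\sK$.

{\em Step 2: replacing $s$ by an integral matrix.}

Assume that $s\in\sK$. Consider the elements $\gamma s'\gamma^{-1}$, where
$\gamma\in\sK\cap G(A_\Sigma)$ and where $s'$ has regular components
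$s'_p\in T_p$ and lies in a fixed small internal neighborhood of $s$. We take
this neighborhood so small that $s'\in\sK$ and $\{s',t\}=\{s,t\}$. These
elements form a nonempty internal open subset of $G(A_\Sigma)$. By strong
approximation it contains $a_\Sigma$ for some $a\in G(k)\cap\sK$.

The element $a$ is regular semisimple. Let $T$ now denote the maximal $k$-torus
containing it, with $L$ and $\nu$ as above. After conjugating by $\gamma$ we
have $t\in T(A_\Sigma)$, and our symbol equals $\{a_\Sigma,t\}=\{a,t\}$. Passing
to a power, we assume that $t=\nu(t')$.

{\em Step 3: moving the support of $t$.}

For every $N\in\cO$ the element $a^{mN}$ lies in $G^+\cap\sK$, by Corollary
\ref{C:known}(1). The map
$$
\beta\colon\cO\to C/C_0,\qquad\beta(N):=\{a^{mN},t\},
$$
is a homomorphism of groups. By Lemma \ref{L:symbols}(1) and (4), $\beta(N)=1$
whenever $a^N\equiv1$ modulo a suitable $q$. So $\beta$ is trivial on an ideal
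$N_1\cO$ with $N_1>0$. We may assume that $N_1$ is divisible by all primes in
$\Sigma_0$.

Apply Lemma \ref{L:primes} to each of the $\dim T$ coordinates of $t'$, with a
modulus whose congruence subgroup is mapped into $\sK$ by $\nu$. We obtain a
factorization in $T(A)$
$$
t=b\,\kappa\,t_1,\qquad b\in T(k)\cap G^+,\quad\kappa\in\sK,\quad
t_1\in T(A_{\Sigma'}),
$$
where $\Sigma'$ is a finite set of $N_1$-good primes of $\cO$. By Lemma
\ref{L:symbols}(2) and (3),
$$
\beta(N)=\{a^{mN},t_1\}\qquad\text{for all }N\in\cO.
$$
As before, it follows that $\beta$ is trivial on $N_2\cO$, where $N_2$ is the
order of $a$ modulo a suitable product of powers of the primes in $\Sigma'$. By
\eqref{Eq:good} we have $e_0\in N_1\cO+N_2\cO$. Since $me_0$ is an ordinary
integer, we conclude that $\{a,t\}^{me_0}=\beta(e_0)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:torsion}]
An element $c\in C\cap\wG_{\Sigma_0^c}$ is a finite product of lifts of points
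of $U$ and $U^-$. All these points are integral outside some hyperfinite set
$\Sigma\subset\Sigma_0^c$. By Proposition \ref{P:commute}, $c=c_1c_2$ with
$c_1\in\wG_\Sigma$ and $c_2\in\wG_{(\Sigma\cup\Sigma_0)^c}\cap\hE(q_0)$. The
images of $c_1$ and $c_2$ under $\pi$ have disjoint supports, so both are
trivial. Thus $c_2\in C_0$, and Lemmas \ref{L:local} and \ref{L:reciprocity}
apply to~$c_1$.
\end{proof}

\section{The bq-dichotomy}\label{S:dichotomy}

\subsection{Lattices of higher rank}

\begin{proof}[Proof of Theorem \ref{T:powers}]
The conclusion passes from a finite index subgroup to the whole group, and it is
not affected by dividing by a finite normal subgroup. By the arithmeticity
theorem \cite{Margulis} and the compactness criterion, we may therefore assume
that $\Gamma\subset G(\B Z)$ is as in Section \ref{S:arithmetic}.

Let $B\subset{}^*\Gamma$ be the normal subgroup of elements represented by
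sequences of bounded norm. It contains $\Gamma$. By Lemma \ref{L:unipotent} and
the choice of $q_0$, it also contains $E(q_0)$.

It is enough to prove that ${}^*\Gamma/B$ is a torsion group. Indeed, if the
theorem fails then there are $g_i\in\Gamma$ with $\|g_i^{i!}\|>i\cdot i!$. Then
$\|g_i^e\|>i$ for all $1\leq e\leq i$, so the sequence $(g_i)$ has infinite
order modulo $B$.

The function field $\B Q(G)$ is regular, and the generic point of $G$ is
semisimple. Corollary \ref{C:known}(1) thus gives a nonempty Zariski open set
$\Omega\subset G$ and $\B Q$-morphisms $u_1,\dots,u_r$, each from $\Omega$ to
$U$ or to $U^-$, such that
$$
g^m=u_1(g)\cdots u_r(g)\qquad\text{for }g\in\Omega.
$$
By the Borel density theorem there is $g_0\in\Gamma\cap\cK\cap\Omega$. Put
$w_i:=u_{i+1}(g_0)\cdots u_r(g_0)$. These elements lie in $G(\B Q)^+$, so by
\eqref{Eq:conj} there is an ordinary integer $q_1$ such that
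$w_i^{-1}\hE(q_1)w_i\subset\hE(q_0)$ for all $i$.

Let $g\in{}^*\Gamma$. For an ordinary integer $q$ the groups $\Gamma$ and
${}^*\Gamma$ have the same image modulo $q$. Hence, without changing the coset
$gB$, we may assume that $g\equiv g_0$ modulo any prescribed ordinary integer.
If this integer is sufficiently divisible then $g\in\sK\cap\Omega(k)$, and the
elements
$$
\varepsilon_i:=u_i(g_0)^{-1}u_i(g)
$$
are integral and congruent to $1$ modulo $q_1$ at the primes of $\Sigma_0$.
Consider
$$
h:=g_0^{-m}g^m=\prod_{i=1}^r w_i^{-1}\varepsilon_iw_i\ \in\ G^+\cap\sK.
$$
Split each $\varepsilon_i$ into the lifts of its components at $\Sigma_0$ and at
$\Sigma_0^c$. By Proposition \ref{P:commute} and the choice of $q_1$ we get
$$
h=h_0h_1,\qquad h_0\in\wG_{\Sigma_0}\cap\hE(q_0),\qquad h_1\in\wG_{\Sigma_0^c}.
$$
The element $\pi(h_1)=h_{\Sigma_0^c}$ lies in $\sK$. By Lemma
\ref{L:product}(2) it has a lift $\kappa\in\wG_{\Sigma_0^c}\cap\hE(q_0)$. So
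$h=h_0\kappa c$ with $c\in C\cap\wG_{\Sigma_0^c}$.

By Proposition \ref{P:torsion}, $c^l\in\hE(q_0)$ for some ordinary $l\geq1$.
Since $c$ is central,
$$
h^l=(h_0\kappa)^lc^l\in\hE(q_0)\cap G(k)=E(q_0)\subset B.
$$
As $g_0\in B$, this means that $g^{ml}\in B$.
\end{proof}

\subsection{Lattices with factors of rank one}

\begin{proof}[Proof of Theorem \ref{T:bq}]
Dividing by the finite center, we may assume that the Lie group is a direct
product of groups $L_i$ such that each $\Gamma_i:=\Gamma\cap L_i$ is an
irreducible lattice in $L_i$. The product of the groups $\Gamma_i$ has finite
index in $\Gamma$. The projection $\Gamma_i'$ of $\Gamma$ to $L_i$ is a lattice
containing $\Gamma_i$ as a normal subgroup of finite index.

Suppose that no homogeneous quasimorphism detects $g\in\Gamma$. Passing to a
power, write $g=g_1\cdots g_r$ with $g_i\in\Gamma_i$. The factors commute, so it
is enough to show that each $\langle g_i\rangle$ is bounded in $\Gamma$. If
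$L_i$ has higher rank, this follows from Theorem \ref{T:powers}.

Suppose that $L_i$ has rank one and $g_i$ has infinite order. Then $g_i$ lies in
a subgroup $P\subset\Gamma_i'$ which is either a maximal parabolic subgroup or
the stabilizer of the axis of $g_i$. In both cases $P$ is finitely generated,
virtually nilpotent and hyperbolically embedded in $\Gamma_i'$ \cite{DGO}. By a
theorem of Hull and Osin \cite{HO}, every homogeneous quasimorphism on a
hyperbolically embedded subgroup extends to the ambient group. An extension to
$\Gamma_i'$ pulls back to $\Gamma$. Hence all homomorphisms $P\to\B R$ vanish on
$g_i$, and a power of $g_i$ lies in $[P,P]$.

Let $\Lambda\subset P\cap\Gamma_i$ be a nilpotent normal subgroup of finite
index in $P$. The center of $P/[P,\Lambda]$ has finite index, so by Schur's
theorem its commutator subgroup is finite. Thus a power of $g_i$ lies in
$[P,\Lambda]$. Modulo $[\Lambda,\Lambda]$, each element of $[P,\Lambda]$ has the
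form $\prod_t[t,x_t]$, where $t$ runs through a fixed transversal of $\Lambda$
in $P$ and $x_t\in\Lambda$. These commutators do not change if we replace each
$t$ by a fixed lift to $\Gamma$, so the products form a bounded subset of
$\Gamma$. The group $[\Lambda,\Lambda]$ is bounded by \cite[Section 5]{BGKM}.
Therefore $[P,\Lambda]$ is bounded in $\Gamma$, and so is $\langle g_i\rangle$.
\end{proof}

\end{document}
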